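\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
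\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\IC}{\mathrm{I_C}}
\newcommand{\IP}{\mathrm{I_P}}
\newcommand{\IM}[1]{\mathrm{I}_{\mathrm{M}}^{#1}}
\newcommand{\IIC}{\mathrm{II_C}}
\newcommand{\IIM}{\mathrm{II_M}}
\newcommand{\IIP}{\mathrm{II_P}}
\newcommand{\III}{\mathrm{III}}

\title[Gradings on exceptional Lie superalgebras: a short proof]
{A short proof of the classification of group gradings on exceptional
simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B70, 17B25, 15A66}
\keywords{Exceptional Lie superalgebra, grading, Clifford algebra, spin group}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Argenti, Kochetov and
Yasumura, of group gradings up to isomorphism on the Lie superalgebras $G(3)$,
$F(4)$, $D(2,1;\alpha)$ and $A(1,1)$ over an algebraically closed field of
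characteristic $0$. The proof uses neither fine gradings nor their Weyl groups.
One computation in a Clifford algebra produces all gradings on $F(4)$ and all
inner gradings on $D(2,1;\alpha)$ and $A(1,1)$, and the remaining cases follow
by linear algebra. We also correct the statement of the classification in three
places.
\end{abstract}

\maketitle

\section{Introduction}

Group gradings on simple Lie algebras have been studied systematically since the
work of Patera and Zassenhaus \cite{PZ}; the monograph \cite{EK13} gives an
account of the subject. Among the simple Lie superalgebras in Kac's list
\cite{Kac}, the series $Q$ was treated in \cite{BHSK}, and the series $P$ and a
part of $A$ in \cite{HSK}. Hornhardt and Kochetov \cite{HK} covered all
non-exceptional classical superalgebras other than $A(1,1)$.

The remaining classical cases, $G(3)$, $F(4)$, $D(2,1;\alpha)$ and $A(1,1)$, are
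the subject of the paper \cite{AKY} by Argenti, Kochetov and Yasumura. Their
proof, the only one we know of, has three layers: the classification of fine
gradings by Draper, Elduque and Mart\'in-Gonz\'alez \cite{DEM}, the theory of
almost fine gradings of Elduque and Kochetov \cite{EK23}, and a separate
computation of the Weyl group of each fine grading. For $F(4)$ it requires three
models of the superalgebra, one of them built from Kac's Jordan superalgebra.

Our aim is to prove the whole classification without any of these layers. The
only fact about the individual superalgebras that we use is the description of
their automorphism groups \cite{S,GP}, on which \cite{AKY} also relies. For
$F(4)$, $D(2,1;\alpha)$ and $A(1,1)$, the identity component of this group is
the inverse image of $\SO_3\times\SO_7$ in $\Spin_{10}$ or of $\SO_3^3$ in
$\Spin_9$. An inner grading is therefore a graded quadratic space of dimension
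at most $10$ together with a lift to the spin group. If a lift exists, then the
degrees of order at most $2$ and of odd multiplicity form, up to the identity
element, either the empty set or an affine $3$-space over the field with two
elements. The lift itself amounts to one square root in the grading group. All
inner families, with their isomorphism conditions, can be read off from this
statement (Theorem~\ref{thm:spin}).

Several ingredients have appeared before. Graded Clifford algebras and the
homogeneous bases that we call frames are used in \cite[\S2]{DEM}, where
seven-dimensional spaces are analyzed case by case. The obstruction to grading a
spin module is computed in \cite{EK15}. The link between abelian subgroups of
spin groups and self-orthogonal binary codes is due to Wood \cite{W}; see also
\cite{Yu} for these subgroups. The comparison of two lifts in Steps~3 and~4 of
the proof of Theorem~\ref{thm:spin} is a graded version of an argument of
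Chenevier and Gan \cite[\S3]{CG}. What we add is the complete invariant of
Theorem~\ref{thm:spin} and the direct derivation of the classification.

Our statements agree with those in the arXiv version of \cite{AKY} except in
three places, where the latter need correction. The first family for $F(4)$ must
be enlarged and reparametrized (Remark~\ref{rem:F4}). The isomorphism condition
for type $\IIM$ is different (Remark~\ref{rem:IIM}). For two families on
$A(1,1)$, inversion must be replaced by a twisted inversion
(Remark~\ref{rem:A}). Each of these remarks contains a counterexample.

Section~\ref{sec:prelim} fixes notation and proves Theorem~\ref{thm:spin}. The
classification is then obtained for $G(3)$ in Section~\ref{sec:g3}
(Theorem~\ref{thm:G3}), for $F(4)$ in Section~\ref{sec:f4}
(Theorem~\ref{thm:F4}), for $D(2,1;\alpha)$ in Section~\ref{sec:d}
(Theorems~\ref{thm:D1}, \ref{thm:D2} and~\ref{thm:D3}), and for $A(1,1)$ in
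Section~\ref{sec:a} (Theorem~\ref{thm:A}).

\section{Preliminaries}\label{sec:prelim}

The ground field $\F$ is algebraically closed of characteristic $0$. Groups are
written multiplicatively, with identity $e$. For an abelian group $T$, put
$T_{[2]}=\{t\mid t^2=e\}$, $T^{[2]}=\{t^2\mid t\in T\}$ and
$T^\sharp=T\smallsetminus\{e\}$. A \emph{four-group} is a group isomorphic to
$\Z_2^2$, and $\sd$ denotes symmetric difference. Multisets in a group are
translated and inverted elementwise.

\subsection{Gradings and duality}

A \emph{$G$-grading} on a Lie superalgebra $\cL=\cL_0\oplus\cL_1$ is a
decomposition $\cL=\bigoplus_{g\in G}\cL_g$, compatible with parity, such that
$[\cL_g,\cL_h]\subseteq\cL_{gh}$. Two $G$-gradings are \emph{isomorphic} if an
automorphism of $\cL$ carries one to the other, preserving degrees. It is well
known that, for simple $\cL$, the support generates an abelian group (the proof
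for Lie algebras in \cite[Chapter~1]{EK13} applies unchanged). Each of our
assertions involves only finitely many elements of $G$. We may therefore assume
that $G$ is abelian and finitely generated.

Let $\hG$ be the algebraic group of characters of $G$. The $G$-gradings on $\cL$
correspond to the homomorphisms of algebraic groups $\eta\colon\hG\to\Aut(\cL)$,
where $\eta(\chi)$ acts on $\cL_g$ as the scalar $\chi(g)$. Isomorphism of
gradings corresponds to conjugacy of homomorphisms \cite[Chapter~1]{EK13}. The
same holds for algebras and for vector spaces. We will identify a grading with
its homomorphism $\eta$.

\subsection{Graded quadratic spaces}

A \emph{hyperbolic pair} for a quadratic form $q$ is a pair of vectors $n,n'$
with $q(n)=q(n')=0$ and $q(n+n')=1$.

\begin{lemma}\label{lem:witt}
Let $M$ be a $G$-graded space with a nondegenerate quadratic form $q$, and let
$m\in G$ be such that $M_y\perp M_{y'}$ unless $yy'=m$. Let $Y$ be the multiset
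of degrees of a homogeneous basis, and let $X$ be the set of square roots of $m$
that have odd multiplicity in $Y$. Then $M$ is an orthogonal sum of lines
$\F u_x$, $x\in X$, with $q(u_x)=1$ and $\deg u_x=x$, and of planes spanned by
homogeneous hyperbolic pairs. The pair $(m,Y)$ determines the degrees
$\{y,my^{-1}\}$ in these planes, and hence determines $M$ up to graded isometry.
Every pair $(m,Y)$ with $Y=mY^{-1}$ occurs.
\end{lemma}

\begin{proof}
If $y^2\ne m$, then $M_y$ and $M_{my^{-1}}$ are totally isotropic and dual to
each other, and we take dual bases. If $y^2=m$, then $M_y$ is nondegenerate, so
it is an orthogonal sum of hyperbolic planes and at most one line. The other
assertions follow.
\end{proof}

For a homomorphism $\hG\to\SO(M)$ we have $m=e$ and, taking determinants,
$\prod_{x\in X}x=e$. Now let $V$ be a space with basis $v_+,v_-$ and let
$M=\mathfrak{sl}(V)$ with $q=-\det$, so that $\SO(M)=\PGL(V)$. There are then
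two possibilities.
\begin{itemize}
\item \emph{Cartan case}: $X=\{e\}$, and $\hG$ fixes two lines of $V$.
\item \emph{Pauli case}: $X=T^\sharp$ for a four-group $T\subseteq G$, and $\hG$
acts through an embedding $\widehat{T}\hookrightarrow\PGL(V)$.
\end{itemize}
We will use the following elements of $\SL(V)$:
\[
t_\lambda=\diag(\lambda,\lambda^{-1}),\qquad A=t_{\sqrt{-1}},\qquad
B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Two elements of $\SL(V)$ whose images generate a four-group in $\PGL(V)$
anticommute, for otherwise they would commute and lie in a torus. Any
anticommuting pair in $\SL(V)$ consists of traceless matrices, so it satisfies
the quaternion relations and is conjugate to $(A,B)$.

\subsection{A lemma on binary affine spaces}

The next lemma is a small case of the known results on weights of Reed--Muller
codes \cite{KT}. We include a proof.

\begin{lemma}\label{lem:RM}
Let $P$ be a set of at most $10$ points in a vector space over $\F_2$. Then
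\begin{equation}\label{eq:RM}
\sum_{x\in P}f(x)f'(x)=0\quad\text{for all affine functions $f,f'$}
\end{equation}
if and only if $P$ is empty or an affine subspace of dimension $3$.
\end{lemma}

\begin{proof}
In an affine subspace of dimension at least $3$, the system $f=f'=1$ has an even
number of solutions, so such a subspace satisfies \eqref{eq:RM}. Conversely, let
$P\ne\emptyset$ satisfy \eqref{eq:RM}, and let $k$ be the dimension of its
affine hull. The affine functions restrict to a totally isotropic subspace of
$\F_2^P$ of dimension $k+1$. Hence
\[
2(k+1)\le|P|\le2^k.
\]
So either $k=3$ and $|P|=8$, as required, or $k=4$ and $|P|=10$. In the second
case the complement of $P$ in its hull satisfies \eqref{eq:RM} and has $6$
points, which we have just seen to be impossible.
\end{proof}

\subsection{Gradings and spin groups}\label{ss:spin}

Let $\cU=\cU^1\perp\dots\perp\cU^r$ be a nondegenerate quadratic space whose
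summands have dimensions $(3,7)$ or $(3,3,3)$. Let $\Cl(\cU)$ be its Clifford
algebra, in which $u^2=q(u)$, and let $*$ be the anti-automorphism that fixes
$\cU$ pointwise. Since the dimensions are odd, the subalgebra
\[
\cR=\Cl_0(\cU^1)\otimes\dots\otimes\Cl_0(\cU^r)\subseteq\Cl_0(\cU)
\]
equals $\End(W)$, where $W$ is the tensor product of the spin modules. Put
\[
\bS=\Spin(\cU^1)\cdots\Spin(\cU^r)\subseteq\cR^\times=\GL(W).
\]
Conjugation on $\cU$ maps $\bS$ onto $\prod_j\SO(\cU^j)$ with kernel
$\{\pm1\}$. An even element $z$ that induces an element of $\prod_j\SO(\cU^j)$
is determined by it up to a scalar, and $z\in\bS$ if and only if $zz^*=1$.

\begin{definition}\label{def:datum}
A \emph{datum} consists of
\begin{itemize}
\item subsets $X_j\subseteq G_{[2]}$ with $\prod_{x\in X_j}x=e$, for
$j=1,\dots,r$;
\item elements $g_i\in G$, indexed by $i\in I_1\sqcup\dots\sqcup I_r$, where
$|X_j|+2|I_j|=\dim\cU^j$;
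\item a coset $sH$ of the subgroup $H=\langle X_1\cup\dots\cup X_r\rangle$.
\end{itemize}
These are subject to two conditions. Put $P=X_1\sd X_2$ if $r=2$ and
$P=X_1\sd X_2\sd X_3\sd\{e\}$ if $r=3$. Let $d$ be the product of the elements
of $G$ that belong to more than one $X_j$. We require:
\begin{enumerate}
\item[(D1)] $P$ is empty or a coset of a subgroup isomorphic to $\Z_2^3$;
\item[(D2)] $s^2=d\prod_ig_i$.
\end{enumerate}
Two data are \emph{equivalent} if they are related by permutations of the $g_i$
within each $I_j$ and by \emph{flips}
$(g_i,\,sH)\mapsto(g_i^{-1},\,sg_i^{-1}H)$.
\end{definition}

Given sets $X_j$ and elements $g_i$ as in the first two items, let $X$ be the
disjoint union of the $X_j$. A \emph{frame} is a choice, in each $\cU^j$, of a
basis as in Lemma~\ref{lem:witt}: unit vectors $u_x$ of degree $x\in X_j$ and
hyperbolic pairs $n_i,n_i'$ of degrees $g_i,g_i^{-1}$, $i\in I_j$. The elements
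$p_i=n_in_i'$ and $p_i'=n_i'n_i=1-p_i$ are idempotents of $\cR$ that commute
with each other and with all $u_x$. The \emph{top} of the frame is the nonzero
subspace $W^+=(\prod_ip_i)W$.

A homomorphism $\eta\colon\hG\to\bS$ grades $W$ and, by conjugation, each
$\cU^j$ and $\Cl(\cU)$, so that $W$ is a graded $\cR$-module. By
Lemma~\ref{lem:witt}, there is a frame whose degrees are those given by $\eta$.
Its top is a graded subspace, because $\deg p_i=e$.

\begin{theorem}\label{thm:spin}
For a homomorphism $\eta\colon\hG\to\bS$, choose a frame and let $s$ be the
degree of a nonzero homogeneous vector in its top. Then $(X_j;g_i;sH)$ is a
datum. This gives a bijection between conjugacy classes of homomorphisms
$\hG\to\bS$ and equivalence classes of data.
\end{theorem}

\begin{proof}
For any frame and $\chi\in\hG$, put
\[
u_\chi=\prod_{x\in X,\ \chi(x)=-1}u_x,\qquad
\tau_\chi=\prod_i\bigl(p_i+\chi(g_i)^{-1}p_i'\bigr),
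\]
using a fixed order on $X$. The product $u_\chi$ has an even number of factors
from each $\cU^j$, so $u_\chi\in\bS$. Conjugation by $u_\chi\tau_\chi$
multiplies each frame vector of degree $g$ by $\chi(g)$. Also, $\tau_\chi$ is
the identity on $W^+$ and $\tau_\chi\tau_\chi^*=\chi(\prod_ig_i)^{-1}$. Hence,
for a scalar $\lambda$,
\begin{equation}\label{eq:norm}
\lambda u_\chi\tau_\chi\in\bS\iff\lambda^2=\chi\bigl(\textstyle\prod_ig_i\bigr).
\end{equation}
If $N(\chi,\psi)$ is the number of $x\in X$ with $\chi(x)=\psi(x)=-1$, then
\[
u_\chi u_\psi=(-1)^{N(\chi,\psi)}u_\psi u_\chi,\qquad
u_\chi^2=(-1)^{N(\chi,\chi)/2}.
\]
We claim that
\begin{equation}\label{eq:key}
\text{the $u_\chi$ commute if and only if (D1) holds, and then $u_\chi^2=\chi(d)$.}
\end{equation}
Indeed, on the $\F_2$-space $G_{[2]}$ we have $\chi=(-1)^f$ and
$\psi=(-1)^{f'}$, where $f,f'$ range over all linear forms, and
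$N(\chi,\psi)\equiv\sum_{x\in P}f(x)f'(x)\pmod2$. Since $|P|$ is even and
$f^2=f$, the vanishing of all these sums is equivalent to \eqref{eq:RM}. By
Lemma~\ref{lem:RM}, it is equivalent to (D1). Next, $N(\chi,\chi)$ is the number
of $x\in P$ with $\chi(x)=-1$, plus twice the number of elements with
$\chi(x)=-1$ that lie in more than one $X_j$. Under (D1) the first number is
$0$, $4$ or $8$. This proves \eqref{eq:key}.

\emph{Step 1: we obtain a datum.} For a frame of $\eta$, we have
$\eta(\chi)=\lambda(\chi)u_\chi\tau_\chi$ with $\lambda(\chi)\in\F^\times$. So
the $u_\chi$ commute, which gives (D1). By \eqref{eq:norm} and \eqref{eq:key},
$\eta(\chi)^2$ acts on $W^+$ as $\chi(d\prod_ig_i)$, which gives (D2). If $\chi$
is trivial on $H$, then $\eta(\chi)$ is scalar on $W^+$. So all degrees in $W^+$
lie in the single coset $sH$.

\emph{Step 2: every datum occurs.} Given a datum, take a frame with the
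prescribed degrees. By \eqref{eq:key}, the $u_\chi$ have a common eigenvector
$w\in W^+$. Define $\eta(\chi)$ to be the multiple
$\lambda(\chi)u_\chi\tau_\chi$ that sends $w$ to $\chi(s)w$. As
$u_\chi\tau_\chi$ is multiplicative in $\chi$ up to sign, $\eta$ is a
homomorphism. It is algebraic, since it equals $\chi(s)\tau_\chi$ when
$\chi|_H=1$. Applying $\eta(\chi)^2$ to $w$ gives
$\lambda(\chi)^2\chi(d)=\chi(s^2)$, so $\eta(\chi)\in\bS$ by (D2) and
\eqref{eq:norm}.

\emph{Step 3: the datum determines $\eta$ up to conjugacy.} Two frames with the
same degrees are conjugate under $\bS$, once we change the sign of one $u_x$ in
each $\cU^j$ where necessary. These sign changes do not affect the top. So if
$\eta$ and $\eta'$ have the same datum, we may assume that they have the same
frame. Then $\eta'(\chi)=\pm\eta(\chi)$, that is,
$\eta'(\chi)=\chi(t)\eta(\chi)$ for some $t\in G$. Comparing degrees in $W^+$,
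we get $t\in H$. For $x\in X_j$, the product of the $u_y$ with
$y\in X_j\smallsetminus\{x\}$ is an element of $\bS$ of degree $x$. Hence there
is $z\in\bS$ of degree $t$, and
$z^{-1}\eta(\chi)z=\chi(t)\eta(\chi)=\eta'(\chi)$.

\emph{Step 4: the data of all frames of $\eta$ form exactly one equivalence
class.} Permutations of the $g_i$ come from reordering a frame. Flips come from
interchanging $n_i$ and $n_i'$. To see this, let $i\in I_j$ and pick $x\in X_j$.
The element $n_i'u_x\in\cR$ has degree $g_i^{-1}x$ and maps the old top into the
new one. It does so injectively, because $(u_xn_i)(n_i'u_x)=p_i$. So the new
coset is $sg_i^{-1}H$.

Conversely, take two frames of $\eta$. By Lemma~\ref{lem:witt}, after the changes
just described they have the same degrees. After adjusting signs, some $z\in\bS$
carries the first frame and its top to the second frame and its top. The
isometry of $\cU$ induced by $z$ preserves degrees. It therefore lies in the
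product of the groups $\mathrm{O}(\cU_x)$, where $x^2=e$, and $\GL(\cU_g)$, one
for each pair $g\ne g^{-1}$. The former are generated by reflections in vectors
of degree $x$. The latter are generated by the maps that rescale one vector of
some basis, and these are induced by elements $nn'+\lambda n'n$ of degree $e$.
The number of reflections used is even, so $z$ is a scalar multiple of the
corresponding product in $\Cl(\cU)$. Thus $z$ is homogeneous, and its degree is
a product of elements of $H$ and of some $g_i$ with $g_i^2=e$. The flip of such
a $g_i$ multiplies $sH$ by $g_i$ and changes nothing else. So the two data are
equivalent.
\end{proof}

\begin{remark}\label{rem:special}
Two special cases will recur.
\begin{enumerate}
\item[(a)] Suppose $d=e$ and there is exactly one $g_i$. Then $g_i=s^2$, and the
flip sends $sH$ to $s^{-1}H$. The invariants are the $X_j$ and an arbitrary
coset of $H$, up to inversion.
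\item[(b)] Suppose $d\ne e$ and there are no $g_i$. Then the invariants are the
$X_j$ and the subgroup $K=H\cup sH$, which can be any subgroup with $K_{[2]}=H$
and $K^{[2]}=\langle d\rangle$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:match}
Step~2 gives an explicit representative of each class. Other models are easy to
recognize. If $H=G_{[2]}$, then (D2) determines $sH$, so the class of $\eta$
depends only on the degrees in the $\cU^j$. Moreover, data are compatible with
homomorphisms of grading groups that are injective on $H$. Each inner family of
\cite{AKY} is induced by such homomorphisms from one grading with $H=G_{[2]}$.
To identify it with one of ours, it is thus enough to compare the degrees in the
$\cU^j$.
\end{remark}

\section{Gradings on $G(3)$}\label{sec:g3}

\subsection{The Lie superalgebra $G(3)$}

Let $\cC$ be the Cayley algebra, with norm $n$ and space of traceless elements
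$\cC^0$. The superalgebra $G(3)$ has even part
$\mathfrak{sl}(V)\oplus\mathrm{Der}(\cC)$ and odd part $V\otimes\cC^0$. Its
automorphism group is $\SL(V)\times\Aut(\cC)$ \cite{S,GP}.

We need two classical facts \cite{J}. First, $\Aut(\cC)$ is transitive on the
triples of unit vectors that generate $\cC$ by Cayley--Dickson doubling. Second,
it is transitive on the idempotents $\epsilon\ne0,1$. The Peirce decomposition
for $\epsilon$ is $\cC=\F\epsilon\oplus\F(1-\epsilon)\oplus E\oplus E^*$ with
$\dim E=3$, and the stabilizer of $\epsilon$ is $\SL(E)$. Replacing $\epsilon$
by $1-\epsilon$ interchanges $E$ and $E^*$.

\subsection{Group gradings on $G(3)$}

\begin{definition}\label{def:G3}
Let $g\in G$ and set $\deg v_\pm=g^{\pm1}$. If $h_1h_2h_3=e$, we give a basis of
$E$ the degrees $h_1,h_2,h_3$ and obtain a grading
$\Gamma^{\mathrm{C}}(g,h_1,h_2,h_3)$ on $G(3)$. If $T\cong\Z_2^3$ is a subgroup
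of $G$, we take a basis of $T$ as the degrees of a Cayley--Dickson triple and
obtain a grading $\Gamma^{\mathrm{P}}(g,T)$.
\end{definition}

The gradings on $\cC$ were found by Elduque \cite{Eld} (see also
\cite[Chapter~4]{EK13}). The next proof includes the short argument available
over our field.

\begin{theorem}\label{thm:G3}
Every $G$-grading on $G(3)$ is isomorphic to a member of exactly one of the two
families in Definition~\ref{def:G3}. A complete set of invariants consists of
$g$ up to inversion, together with the multiset $\{h_1,h_2,h_3\}$ up to
inversion for $\Gamma^{\mathrm{C}}$, and with the subgroup $T$ for
$\Gamma^{\mathrm{P}}$.
\end{theorem}

\begin{proof}
Homomorphisms $\hG\to\SL(V)$ are classified by $g$ up to inversion, so it
remains to classify the gradings on $\cC$. The polar form of $n$ pairs $\cC_y$
with $\cC_{y^{-1}}$.

Suppose that $n(a)=0$ for some homogeneous $a\ne0$. Choose a homogeneous $b$
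with $n(a,b)=1$. Then $a\bar b$ has degree $e$, norm $0$ and trace $1$, so it is
a nontrivial idempotent fixed by $\hG$. Hence $\hG$ maps to $\SL(E)$, which
gives the first family. Permuting the $h_i$, or inverting all of them, gives an
isomorphic grading. Conversely, suppose that $(h_i)$ and $(h_i')$ give
isomorphic gradings. Then $h_i'=h_i^{\pm1}$ after a permutation. After a
simultaneous inversion, $h_i'=h_i$ for at least two indices, and hence for all
three.

Otherwise every nonzero component is anisotropic, so it has dimension $1$ and
its degree lies in $G_{[2]}$. In particular $\dim\cC_e=1$, unlike in the first
family. Since $n$ is multiplicative, the support is a subgroup $T\cong\Z_2^3$.
For any basis of $T$, unit vectors of these degrees form a Cayley--Dickson
triple. So $T$ determines the grading up to isomorphism.
\end{proof}

\section{Gradings on $F(4)$}\label{sec:f4}

\subsection{The Lie superalgebra $F(4)$}

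Take the dimensions $(3,7)$ in \S\ref{ss:spin}. The superalgebra $F(4)$ has
$\cL_0=\mathfrak{so}(\cU^1)\oplus\mathfrak{so}(\cU^2)$ and $\cL_1=W$. By
\cite{S,GP}, its automorphism group is
$(\SL_2\times\Spin_7)/\langle(-1,-1)\rangle$, acting naturally on $W$. This is
the group $\bS$, so it only remains to list the data.

\subsection{Group gradings on $F(4)$}

\begin{definition}\label{def:F4}
We define five families of gradings by their data.
\begin{itemize}
\item $\Gamma^{(1)}(g_0,g_1,g_2,g_3;s)$, where $s^2=g_0g_1g_2g_3$. Here
$X_1=X_2=\{e\}$, $I_1=\{0\}$ and $I_2=\{1,2,3\}$.
\item $\Gamma^{(2)}(s,H)$, where $H\cong\Z_2^3$. Here $X_1=\{e\}$,
$X_2=H^\sharp$, and the only $g_i$ is $s^2$.
\item $\Gamma^{(3)}(k_1,k_2,T)$, where $T\cong\Z_2^2$. Here $X_1=X_2=T^\sharp$,
$g_1=k_1k_2$, $g_2=k_1k_2^{-1}$ and $s=k_1$.
\item $\Gamma^{(4)}(s,H,T)$, where $\Z_2^2\cong T\subset H\cong\Z_2^3$. Here
$X_1=T^\sharp$, $X_2=H\smallsetminus T^\sharp$, and the only $g_i$ is $s^2$.
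\item $\Gamma^{(5)}(K,S,T)$, where $S\cong\Z_2^3$ and $T\cong\Z_2^2$ are
subgroups of $K\cong\Z_4\times\Z_2^3$ with $S\cap T=K^{[2]}$. Here
$X_1=T^\sharp$, $X_2=(ST\smallsetminus S)\sd T^\sharp$, and $s\in K$ has order
$4$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:F4}
Every $G$-grading on $F(4)$ is isomorphic to a member of exactly one of the
families in Definition~\ref{def:F4}. Two members of a family are isomorphic if
and only if they have the same subgroups and equivalent parameters, as listed in
Table~\ref{tab:F4}.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|l|}
\hline
Family & Subgroups & Parameters & Equivalence generated by\\ \hline
$\Gamma^{(1)}$ & none & $(g_0,g_1,g_2,g_3;s)$ & permutations of $g_1,g_2,g_3$;\\
 & & $s^2=g_0g_1g_2g_3$ & $(g_i,s)\mapsto(g_i^{-1},sg_i^{-1})$, $0\le i\le3$\\ \hline
$\Gamma^{(2)}$ & $H$ & $sH\in G/H$ & inversion\\ \hline
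$\Gamma^{(3)}$ & $T$ & $(k_1,k_2)\in G\times G$ & transposition; inversion of one $k_i$;\\
 & & & $(k_1,k_2)\mapsto(k_1t,k_2t)$, $t\in T$\\ \hline
$\Gamma^{(4)}$ & $H$, $T$ & $sH\in G/H$ & inversion\\ \hline
$\Gamma^{(5)}$ & $K$, $S$, $T$ & none & \\ \hline
\end{tabular}
\vspace{5pt}
\caption{Isomorphism classes of $G$-gradings on $F(4)$}\label{tab:F4}
\end{table}

\begin{proof}
We apply Theorem~\ref{thm:spin}. The set $X_1$ is $\{e\}$ or
$T^\sharp=\{a,b,c\}$ for a four-group $T$, and $X_2=P\sd X_1$. For any
$P\subseteq G_{[2]}$ as in (D1), the set $P\sd X_1$ has odd size and product
$e$. So the only constraint is $|P\sd X_1|\le7$. It says that $P$ is empty or
contains more than half of $X_1$. This leaves five cases.
\begin{enumerate}
\item $X_1=\{e\}$ and $P=\emptyset$.
\item $X_1=\{e\}\subset P$. Then $P$ is the subgroup $H$.
\item $X_1=T^\sharp$ and $P=\emptyset$.
\item $X_1=T^\sharp\subset P$. Then $e=abc\in P$, so $P$ is the subgroup $H$.
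\item $X_1=T^\sharp$ and $P\cap X_1=\{a,b\}$. Then $P=aS$ with $S\cong\Z_2^3$.
We have $c=ab\in S$ and $c\notin P$, so $P\ne S$ and $S\cap T=\langle c\rangle$.
Thus $H=ST\cong\Z_2^4$ and $P=ST\smallsetminus S$.
\end{enumerate}
The element $d$ is the product over $X_1\cap X_2=X_1\smallsetminus P$. So $d=e$
in the first four cases and $d=c$ in the fifth.

The first row of the table is now Definition~\ref{def:datum} itself. The second
and fourth rows follow from Remark~\ref{rem:special}(a), and the fifth from
Remark~\ref{rem:special}(b). In case (3), the solutions of $s^2=g_1g_2$ are
parametrized by the arbitrary elements $k_1=s$ and $k_2=sg_2^{-1}$. Changing $s$
within $sT$ translates both $k_i$ by the same element of $T$. Interchanging
$g_1$ and $g_2$ inverts $k_2$, and the flip of $g_2$ interchanges $k_1$ and
$k_2$. These operations generate the equivalence of data, which gives the third
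row.
\end{proof}

\begin{remark}\label{rem:F4}
Families $2$--$5$ are those of \cite{AKY}, by Remark~\ref{rem:match}. The first
family of \cite{AKY} has parameters $(g,h_1,\dots,h_4)$ with $h_1h_2h_3h_4=e$.
It corresponds to $g_0=g^2$, $g_i=h_ih_4$ and $s=gh_4$, so it covers only the
gradings in which $g_0$ is a square. For example, it omits the $\Z$-grading
$\Gamma^{(1)}(1,1,0,0;1)$, written additively. Also, multiplying $g$ and all
$h_i$ by one element of order $2$ does not change the grading, although the
criterion stated there would in general distinguish the two.
\end{remark}

\section{Gradings on $D(\alpha)$}\label{sec:d}

\subsection{The Lie superalgebras $D(\alpha)=D(2,1;\alpha)$}\label{ss:D}

Fix a nonzero alternating form $(\,\cdot\,|\,\cdot\,)$ on $V$ and put
$(\sigma_1,\sigma_2,\sigma_3)=(1,\alpha,-1-\alpha)$. The superalgebra
$D(\alpha)$ has $\cL_0=\mathfrak{s}_1\oplus\mathfrak{s}_2\oplus\mathfrak{s}_3$,
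with each $\mathfrak{s}_j=\mathfrak{sl}(V)$, and $\cL_1=V\otimes V\otimes V$.
The $\mathfrak{s}_j$-component of
$[x_1\otimes x_2\otimes x_3,\,y_1\otimes y_2\otimes y_3]$ is
\[
\sigma_j\prod_{k\ne j}(x_k|y_k)\cdot\bigl(x_j(y_j|\,\cdot\,)+y_j(x_j|\,\cdot\,)\bigr).
\]
It is simple for $\alpha\ne0,-1$. Permuting the $\sigma_j$ or rescaling all of
them gives an isomorphic superalgebra, and this defines an action of $S_3$ on
the values of $\alpha$. For $\alpha\ne0,-1$, the orbits have six elements,
except for $\{\omega,\omega^2\}$ and $\{1,-2,-\frac12\}$. Here $\omega$ is a
primitive cube root of unity.

Take $\cU^j=\mathfrak{s}_j$ in \S\ref{ss:spin}. Then $W=\cL_1$ and
$\bS=\{f_1\otimes f_2\otimes f_3\mid f_j\in\SL(V)\}$. We identify automorphisms
with their restrictions to $\cL_1$. By \cite{S,GP}, $\Aut(D(\alpha))=\bS$ when
the orbit of $\alpha$ has six elements. For $\alpha=\omega$ and $\alpha=1$, the
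automorphism group is $\bS\langle\varphi\rangle$, where, respectively,
\[
\varphi(x_1\otimes x_2\otimes x_3)=\omega^{-1}x_2\otimes x_3\otimes x_1
\quad\text{and}\quad
\varphi(x_1\otimes x_2\otimes x_3)=x_2\otimes x_1\otimes x_3.
\]
A grading is \emph{inner} if $\eta(\hG)\subseteq\bS$, and \emph{outer} otherwise.

\subsection{Generic orbits}

\begin{definition}\label{def:inner}
We define the following inner gradings by their data.
\begin{itemize}
\item $\IC(h_1,h_2,h_3,h_4)$, where $h_1h_2h_3h_4=e$. Here all $X_j=\{e\}$,
$s=h_4^{-1}$, and $g_j=sh_j^{-1}$ in $\cU^j$. Explicitly,
$v_+\otimes v_+\otimes v_+$ has degree $h_4^{-1}$, and replacing its $j$-th
factor by $v_-$ gives a vector of degree $h_j$.
\item $\IM{j}(s,T)$, where $T\cong\Z_2^2$ and $j\in\{1,2,3\}$. Here $X_j=\{e\}$,
the other two sets equal $T^\sharp$, and the only $g_i$ is $s^2$.
\item $\IP(K;T_1,T_2,T_3)$, where $K\cong\Z_4\times\Z_2^2$ and $T_1,T_2,T_3$ are
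the three four-groups between $K^{[2]}$ and $K$, in some order. Here
$X_j=T_j^\sharp$, and $s\in K$ has order $4$.
\end{itemize}
\end{definition}

In the notation of \cite{AKY}, the last family has $K=\langle s,a,b\rangle$,
$T_1=\langle s^2,a\rangle$ and $T_2=\langle s^2,b\rangle$.

\begin{theorem}\label{thm:D1}
Every inner grading is $\bS$-conjugate to a grading of exactly one of the types
$\IC$, $\IM1$, $\IM2$, $\IM3$, $\IP$. Complete invariants for $\bS$-conjugacy
are:
\begin{itemize}
\item for $\IC$, the quadruple $(h_1,\dots,h_4)$ up to simultaneous inversion
and permutations by the Klein group $V_4\subset S_4$;
\item for $\IM{j}$, the subgroup $T$ and the coset $sT$ up to inversion;
\item for $\IP$, the subgroup $K$ and the ordered triple $(T_1,T_2,T_3)$.
\end{itemize}
For $\alpha\notin\{0,-1,1,-2,-\frac12,\omega,\omega^2\}$, this is the
classification of all $G$-gradings on $D(\alpha)$ up to isomorphism.
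\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:spin} and count the Pauli factors, that is, the
indices $j$ with $X_j=T_j^\sharp$.

If there are none, then $P=\emptyset$ and $d=e$, which is type $\IC$. For
$\{j,k,l\}=\{1,2,3\}$, the flip of $g_j$ acts on $(h_1,\dots,h_4)$ as the
permutation $(j\,4)(k\,l)$ followed by inversion. These three maps generate the
same group as $V_4$ and inversion.

If there is one, then $|P|=4$, contrary to (D1).

If there are two, then $P=T_k^\sharp\sd T_l^\sharp$ has at most six elements. So
$P=\emptyset$, $T_k=T_l$ and $d=e$. This is type $\IM{j}$, and
Remark~\ref{rem:special}(a) applies.

If there are three, then $e\in P$, so $P$ is a subgroup of order $8$. Among the
nine entries of $X_1,X_2,X_3$, seven distinct elements have odd multiplicity.
Hence exactly one element $c$ is repeated. Each $T_j$ then has two nontrivial
elements in $P$, so $T_j\subset P$. Thus $c\in P$, and $c$ has multiplicity $3$.
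So $H=P$, $d=c$, and the $T_j$ are the three four-groups in $H$ that contain
$c$. This is type $\IP$, and Remark~\ref{rem:special}(b) applies.
\end{proof}

Now suppose that the automorphism group is $\bS\langle\varphi\rangle$, where
$\varphi$ is a scalar multiple of a cyclic permutation of the first $p$ tensor
factors, $p\in\{2,3\}$, and $\varphi^p\in\bS$. Conjugation by $\varphi$ carries
frames to frames and tops to tops. So it acts on the data of inner gradings by
permuting the indices $j$; for type $\IC$, it permutes $h_1,h_2,h_3$.

For an outer grading $\eta$, the induced map to the cyclic group
$\bS\langle\varphi\rangle/\bS$ defines an element $h\in G$ of order $p$. Namely,
$\eta(\chi)\in\varphi^k\bS$ if and only if $\chi(h)=\omega^k$ (for $p=3$) or
$\chi(h)=(-1)^k$ (for $p=2$). The element $h$ is an isomorphism invariant. The
restriction $\eta_0$ of $\eta$ to $Q_0=\{\chi\mid\chi(h)=1\}$ is an inner
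grading by $G/\langle h\rangle$.

\begin{lemma}\label{lem:outer}
If $p=3$, then $\eta_0$ has type $\IC$. If $p=2$, then $\eta_0$ has type $\IC$
or $\IM3$, so its third factor is Cartan.
\end{lemma}

\begin{proof}
An element of $\varphi\bS$ centralizes $\eta_0$, so the sets $X_1,\dots,X_p$ of
$\eta_0$ coincide. Now use the list in Theorem~\ref{thm:D1}.
\end{proof}

\subsection{Orbit of size $2$}

Let $\alpha=\omega$.

\begin{definition}
For $g\in G$ and $h\in G$ of order $3$, the grading $\III(g,h)$ is given by
$\eta(\chi)=\varphi^k\,t_{\chi(g)}^{\otimes3}$, where $\chi(h)=\omega^k$.
\end{definition}

\begin{theorem}\label{thm:D2}
Every $G$-grading on $D(\omega)$ is isomorphic to a grading of exactly one of
the types $\IC$, $\IM1$, $\IP$, $\III$. Complete invariants are:
\begin{itemize}
\item for $\IC$, the quadruple $(h_1,\dots,h_4)$ up to simultaneous inversion
and even permutations;
\item for $\IM1$, the subgroup $T$ and the coset $sT$ up to inversion;
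\item for $\IP$, the subgroup $K$ and the cyclic order of $(T_1,T_2,T_3)$;
\item for $\III$, the element $h$ and the coset $g\langle h\rangle$ up to
inversion.
\end{itemize}
\end{theorem}

\begin{proof}
For inner gradings, add the cyclic permutations of the indices to
Theorem~\ref{thm:D1}.

Let $\eta$ be outer. The group $\hG$ acts on the disjoint union of the
projective lines of the three factors. It permutes them transitively, with
stabilizer $Q_0$. By Lemma~\ref{lem:outer}, $Q_0$ fixes two points on the first
line, and the $\hG$-orbit of each has one point on every line. After
conjugation, these points are $\F v_+$ and $\F v_-$. Then
$\eta(\hG)\subseteq\langle\varphi\rangle\bT$, where
$\bT=\{t_{\lambda_1}\otimes t_{\lambda_2}\otimes t_{\lambda_3}\}$.

Choose an element
$\varphi\,(t_{\lambda_1}\otimes t_{\lambda_2}\otimes t_{\lambda_3})$ of
$\eta(\hG)$. Conjugation by $\bT$ multiplies $(\lambda_1,\lambda_2,\lambda_3)$
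by an arbitrary triple with product $1$, so we may assume
$\lambda_1=\lambda_2=\lambda_3$. The elements of $\eta(Q_0)\subseteq\bT$ then
commute with $\varphi$. Their three factors agree up to sign, so they have the
form $t_\lambda^{\otimes3}$. Thus $\eta$ takes values in
$\langle\varphi\rangle\times\{t_\lambda^{\otimes3}\}\cong\Z_3\times\F^\times$,
which means that it has type $\III$.

Conjugation by $B^{\otimes3}$ replaces $g$ by $g^{-1}$. An element of $\bT$ that
conjugates $\varphi$ to $\varphi\,t_\omega^{\otimes3}$ replaces $g$ by $gh$.
Conversely, the degrees in $\cL_1$ are the elements of
$g^{\pm1}\langle h\rangle$ and the two degrees $g^{\pm3}h^{-1}$ of
$v_\pm^{\otimes3}$. Two elements cannot fill a coset of $\langle h\rangle$. So
$g^{\pm1}\langle h\rangle$ are the only cosets contained in the support of
$\cL_1$, and they are invariants.
\end{proof}

\subsection{Orbits of size $3$}\label{ss:size3}

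To treat $D(1)$ and $A(1,1)$ together, fix $\nu\in\{0,1\}$ and let
\begin{equation}\label{eq:phi}
\varphi(x_1\otimes x_2\otimes x_3)=(\sqrt{-1}\,)^{\nu}\,x_2\otimes x_1\otimes x_3.
\end{equation}
We classify the outer homomorphisms $\eta\colon\hG\to\bS\langle\varphi\rangle$
up to conjugacy. The case $\nu=0$ is $D(1)$, and $\nu=1$ will be used in
Section~\ref{sec:a}. The third factor still gives a homomorphism
$\hG\to\PGL(V)$, which is either Cartan or Pauli.

\subsubsection{The third factor is Cartan}

Write $\cL_1=M\otimes V$, where $M=V\otimes V$ carries the symmetric form
$(\,\cdot\,|\,\cdot\,)^{\otimes2}$. For a similitude $f\in\GO(M)$ with
multiplier $\mu(f)$, put $\sgn f=\mu(f)^{-2}\det f=\pm1$. The image of
$\SL(V)\times\SL(V)$ in $\GL(M)$ is $\SO(M)$, and the interchange of the two
factors is an isometry of determinant $-1$. Therefore
\[
\bS\langle\varphi\rangle=\{f\otimes k\mid f\in\GO(M),\ k\in\GL(V),\
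\mu(f)\det k=(\sgn f)^\nu\}.
\]
The stabilizer $\bZ$ of the two lines $\F v_\pm$ of the third factor is thus
isomorphic to $\GO(M)$, via
\[
f\mapsto f\otimes\diag\bigl(1,(\sgn f)^\nu\mu(f)^{-1}\bigr).
\]
By Lemma~\ref{lem:witt}, the conjugacy classes of homomorphisms $\hG\to\GO(M)$
correspond to the pairs $(m,Y)$ with $|Y|=4$ and $Y=mY^{-1}$. Here $Y$ is the
multiset of degrees in $M\otimes v_+$, the multiplier is $\chi(m)$, and the sign
is $\chi(h)$ with
\begin{equation}\label{eq:h}
h=m^{-2}\prod_{y\in Y}y.
\end{equation}

\begin{definition}\label{def:II}
Let $h\in G$ have order $2$.
\begin{itemize}
\item For $g_1,g_2\in G$, the grading $\IIC(g_1,g_2,h)$ is given by $m=g_1^2$
and $Y=g_1\{e,h,g_2,g_2^{-1}\}$.
\item For $g\in G$ and a four-group $T=\{e,a,b,c\}$ not containing $h$, the
grading $\IIM(g,h,T)$ is given by $m=g^2$ and $Y=g\{h,a,b,c\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:IIC}
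An outer grading whose third factor is Cartan is isomorphic to a grading of
exactly one of the types $\IIC$, $\IIM$. Moreover:
\begin{itemize}
\item $\IIC(g_1,g_2,h)\cong\IIC(g_1',g_2',h')$ if and only if $h'=h$ and, for
some $t\in\langle h\rangle$, we have $g_1't\in\{g_1,\,g_1^{-1}h^\nu\}$ and
$g_2't\in\{g_2,\,g_2^{-1}\}$;
\item $\IIM(g,h,T)\cong\IIM(g',h',T')$ if and only if $h'=h$ and the
corresponding sets satisfy $Y'=Y$ or $Y'=Y^{-1}h^\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
After conjugation, $\eta$ takes values in $\bZ$. Conjugation by $1\otimes B$
preserves $\bZ$ and replaces $f$ by $(\sgn f)^\nu\mu(f)^{-1}f$. So it acts by
\begin{equation}\label{eq:flip}
(m,Y)\mapsto(m^{-1},\,Y^{-1}h^\nu).
\end{equation}
There are no other identifications. Indeed, suppose that $z\eta z^{-1}$ also
takes values in $\bZ$. If the image of $\hG$ in $\PGL(V)$ is nontrivial, then it
fixes only the lines $\F v_\pm$, so $z\in\bZ\cup\bZ(1\otimes B)$. If the image
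is trivial, then $1\otimes\SL(V)$ centralizes $\eta$, and we may take $z\in\bZ$.

Let $X$ be the set of square roots of $m$ of odd multiplicity in $Y$. Its size
is even and is preserved by \eqref{eq:flip}. It is nonzero by \eqref{eq:h},
since $h\ne e$.

If $|X|=2$, choose $g_1\in X$. Then $X=\{g_1,g_1h\}$ by \eqref{eq:h}, and the
rest of $Y$ has the form $\{g_1g_2,g_1g_2^{-1}\}$. This is type $\IIC$. The pair
$(m,Y)$ determines $(g_1,g_2)$ up to $(g_1,g_2)\mapsto(g_1h,g_2h)$ and
$g_2\mapsto g_2^{-1}$, while \eqref{eq:flip} replaces $g_1$ by $g_1^{-1}h^\nu$.

If $|X|=4$, call one of its elements $gh$ and write $Y=g\{h,a,b,c\}$. Then
$h,a,b,c$ are distinct elements of $G_{[2]}$, and $abc=e$ by \eqref{eq:h}. So
$\{e,a,b,c\}$ is a four-group not containing $h$. This is type $\IIM$. Here $Y$
determines $m$, so the criterion is \eqref{eq:flip}.
\end{proof}

\subsubsection{The third factor is Pauli}

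The elements
\[
x_0=A\otimes A\otimes A,\qquad y_0=\varphi\,(1\otimes B\otimes B)
\]
commute. Their squares are the distinct involutions $-1$ and
$\pm B\otimes B\otimes1$, so they generate a group isomorphic to $\Z_4^2$.

\begin{definition}\label{def:IIP}
Let $K\cong\Z_4^2$ be a subgroup of $G$, let $T=K_{[2]}$ and let
$h\in T^\sharp$. Choose characters $\chi,\psi$ with
\begin{equation}\label{eq:chars}
\chi(h)=1,\qquad\chi|_T\ne1,\qquad\psi(h)=-1.
\end{equation}
They restrict to a basis of $\widehat{T}$, hence to a basis of $\widehat{K}$.
The grading $\IIP(K,h)$ is the homomorphism that factors through $\widehat{K}$
and sends $\chi$ to $x_0$ and $\psi$ to $y_0$.
\end{definition}

\begin{proposition}\label{prop:IIP}
An outer grading whose third factor is Pauli is isomorphic to $\IIP(K,h)$ for a
unique pair $(K,h)$. The isomorphism class of $\IIP(K,h)$ does not depend on the
choice of $\chi$ and $\psi$.
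\end{proposition}

\begin{proof}
Let $T$ be the four-group of the third factor. By Lemma~\ref{lem:outer}, $T$
does not embed in $G/\langle h\rangle$, so $h\in T$. Take any $\chi,\psi\in\hG$
satisfying \eqref{eq:chars}, and write
\[
x=\eta(\chi)=x_1\otimes x_2\otimes x_3,\qquad
y=\eta(\psi)=\varphi\,(y_1\otimes y_2\otimes y_3),
\]
with all factors in $\SL(V)$. Conjugating by $y_1\otimes1\otimes1$, we may
assume that $y_1=1$. The relation $xy=yx$ now reads
\[
x_2\otimes x_1y_2\otimes x_3y_3=x_1\otimes y_2x_2\otimes y_3x_3.
\]
Hence $x_2=\pm x_1$. Moving the sign to $x_3$, we may assume that $x_2=x_1$.
Since $\chi$ and $\psi$ generate $\widehat{T}$, the elements $x_3$ and $y_3$
anticommute. So $x_1$ and $y_2$ anticommute as well. Choose $k,l\in\SL(V)$ that
conjugate $(x_1,y_2)$ and $(x_3,y_3)$, respectively, to $(A,B)$. After
conjugation by $k\otimes k\otimes l$, we have $x=x_0$ and $y=y_0$.

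We claim that $x_0$ and $y_0$ generate $\eta(\hG)$. It suffices to consider
$z=\eta(\theta)$ with $\theta|_T=1$. Such an element has the form
$z_1\otimes z_2\otimes1$ with $z_1,z_2\in\SL(V)$. Commutation with $y_0$ gives
$z_2=\pm z_1$ and $z_1B=Bz_1$, so $z_1\in\F1+\F B$. Commutation with $x_0$ gives
$z_1A=\pm Az_1$. Hence $z_1\in\{\pm1,\pm B\}$ and
$z\in\langle x_0^2,y_0^2\rangle$, as claimed.

The subgroup $K$ generated by the support is dual to $\eta(\hG)$. So
$K\cong\Z_4^2$ and $T=K_{[2]}$. We have shown that $\eta$ is conjugate to
$\IIP(K,h)$ for every choice of $\chi$ and $\psi$. Both $K$ and $h$ are
invariants of $\eta$.
\end{proof}

\begin{theorem}\label{thm:D3}
Every $G$-grading on $D(1)$ is isomorphic to a grading of exactly one of the
types $\IC$, $\IM1$, $\IM3$, $\IP$, $\IIC$, $\IIM$, $\IIP$. Complete invariants
are:
\begin{itemize}
\item for $\IC$, the quadruple $(h_1,\dots,h_4)$ up to simultaneous inversion
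and the permutations that preserve the partition $\{\{1,2\},\{3,4\}\}$;
\item for $\IM1$ and $\IM3$, the subgroup $T$ and the coset $sT$ up to
inversion;
\item for $\IP$, the subgroup $K$ and the unordered pair $\{T_1,T_2\}$;
\item for $\IIC$, the element $h$ and the pair $(g_1,g_2)$ up to inversion of
either entry and multiplication of both entries by $h$;
\item for $\IIM$, the element $h$ and the set $Y=g\{h,a,b,c\}$ up to inversion;
\item for $\IIP$, the pair $(K,h)$.
\end{itemize}
\end{theorem}

\begin{proof}
For inner gradings, add the transposition of the indices $1$ and $2$ to
Theorem~\ref{thm:D1}. For outer gradings, take $\nu=0$ in
Propositions~\ref{prop:IIC} and~\ref{prop:IIP}.
\end{proof}

\begin{remark}\label{rem:IIM}
In \cite{AKY}, type $\IM3$ is counted as the case $h=e$ of $\IIM$, and type
$\IIP$ is written with $K=\langle a,b\rangle$ and $h=a^2$. The criterion stated
there for $\IIM$ is $h'=h$, $T'=T$ and $g'\in g^{\pm1}T$. This is correct only
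for $h=e$. Indeed, let $h\ne e$ and let $g$ have infinite order. Then $gah$ is a
degree in $\cL_1$ for $\IIM(ga,h,T)$ but not for $\IIM(g,h,T)$, so these
gradings are not isomorphic. On the other hand, $\IIM(g,h,T)$ and
$\IIM(gah,h,\langle a,bh\rangle)$ have the same set $Y$, so they are isomorphic.
\end{remark}

\section{Gradings on $A(1,1)$}\label{sec:a}

For $\alpha=-1$, we have $(\sigma_1,\sigma_2,\sigma_3)=(1,-1,0)$ in
\S\ref{ss:D}. It is well known that the ideal
$\mathfrak{s}_1\oplus\mathfrak{s}_2\oplus\cL_1$ of $D(-1)$ is
$A(1,1)=\mathfrak{psl}(2\,|\,2)$, with $M\otimes v_+$ and $M\otimes v_-$ as the
upper and lower odd blocks.

Its automorphism group is $\bS\langle\varphi\rangle$, where $\varphi$ is given
by \eqref{eq:phi} with $\nu=1$ (see \cite{S,GP}). To check this, note first that
$\bS$ and $\varphi$ preserve the bracket. Modulo these maps, any automorphism is
the identity on $\mathfrak{s}_1\oplus\mathfrak{s}_2$. By Schur's lemma it then
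acts on $\cL_1$ as $1\otimes1\otimes k$. This map multiplies the odd bracket by
$\det k$, so $k\in\SL(V)$.

\begin{theorem}\label{thm:A}
Every $G$-grading on $A(1,1)$ is isomorphic to a grading of exactly one of the
types $\IC$, $\IM1$, $\IM3$, $\IP$, $\IIC$, $\IIM$, $\IIP$, defined with
$\nu=1$. Complete invariants are as in Theorem~\ref{thm:D3}, with two changes:
\begin{itemize}
\item for $\IIC$, the inversion of $g_1$ is replaced by $g_1\mapsto g_1^{-1}h$;
\item for $\IIM$, the inversion of $Y$ is replaced by $Y\mapsto Y^{-1}h$.
\end{itemize}
\end{theorem}

\begin{proof}
Conjugation by $\varphi$ does not depend on $\nu$, so the inner gradings are
classified as for $D(1)$. For outer gradings, take $\nu=1$ in
Propositions~\ref{prop:IIC} and~\ref{prop:IIP}.
\end{proof}

In terms of matrices, type $\IC$ consists of the elementary gradings
$\deg E_{jk}=\gamma_j\gamma_k^{-1}$, with
\[
(h_1,h_2,h_3,h_4)=(\gamma_2\gamma_4^{-1},\ \gamma_1\gamma_3^{-1},\
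\gamma_3\gamma_2^{-1},\ \gamma_4\gamma_1^{-1}).
\]
The permutations $(12)$, $(34)$ and $(13)(24)$ of the $\gamma_j$ act on the
$h_i$ as $(14)(23)$, $(13)(24)$ and $(34)$, each followed by inversion. So the
invariant of an elementary grading is the unordered pair of multisets
$\{\gamma_1,\gamma_2\}$, $\{\gamma_3,\gamma_4\}$, up to simultaneous translation
and simultaneous inversion, as in \cite{AKY}.

\begin{remark}\label{rem:A}
Families $1$--$6$ of \cite{AKY} for $A(1,1)$ correspond, in this order, to
$\IC$, $\IP$, $\IM1$, $\IIM$ (together with $\IM3$), $\IIC$ and $\IIP$. The
parameters $g$ and $g_1$ of families $4$ and $5$ are our $gh$ and $g_1h$.
Remark~\ref{rem:IIM} applies to family $4$. In addition, the isomorphism
conditions listed there for families $4$ and $5$ allow the ordinary inversion of
these parameters, whereas the factor $h$ in Theorem~\ref{thm:A} cannot be
omitted. Indeed, the support of $\cL_1$ is $Y\cup Y^{-1}h$. For $\IIM$ with $g$
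of infinite order, it contains $gh$ but not $g^{-1}h$. For $\IIC$ with
$\langle g_1,g_2\rangle\cong\Z^2$, it contains $g_1g_2$ but not $g_1^{-1}g_2$.
In both cases the ordinary inversion changes the support.
\end{remark}

\end{document}
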